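\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Upper curvature bounds from isoperimetry by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lytchak and Wenger which
characterizes $\CAT(0)$ spaces by the Euclidean isoperimetric inequality
for curves. It uses neither the Plateau problem nor singular surfaces,
and it covers complete spaces and arbitrary curvature bounds.
\end{abstract}

\maketitle

\section{Introduction}

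\subsection{Main result}
A \emph{Lipschitz disc} in a metric space $X$ is a Lipschitz map from the
closed unit disc $\bar D$ to $X$. The \emph{Euclidean isoperimetric
inequality for curves} holds in $X$ when every Lipschitz curve
$\gamma:S^1\to X$ extends to a Lipschitz disc of parametrized Hausdorff
area at most $\ell(\gamma)^2/4\pi$, where $\ell$ stands for length. The
purpose of this paper is to give an elementary proof of the following
theorem.

\begin{thm}\label{main}
Let $X$ be a complete metric space, any two points of which are joined by
a rectifiable curve, and let $X^i$ be the associated length space. Then
$X^i$ is $\CAT(0)$ if and only if the Euclidean isoperimetric inequality
for curves holds in $X$.
\end{thm}

For proper $X$ this is the main theorem of Lytchak and Wenger \cite{LW}.
The ``only if'' part is a classical consequence of \cite{Res68}. For
surfaces, the ``if'' part goes back to Beckenbach and Rad\'o \cite{BR}
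and to Reshetnyak \cite{Res61}.

The proof in \cite{LW} solves the Plateau problem in $X$, using
\cite{LW17}, and turns the solution into a metric disc, using
\cite{LWint}. Reshetnyak's theory of singular surfaces bounds the
curvature in the interior of this disc. The second half of \cite{LW}
then deals with its boundary. Stadler and Wenger \cite{SW} removed the
properness assumption by constructing minimal discs in ultralimits, and
Ikonen and Wenger \cite{IW} recently simplified that extension. Both
arguments end with an application of the results of \cite{LW}. The proof
below uses no result from these papers.

\subsection{Main idea}
We compare Jordan curves in $X$ directly with curves in smooth surfaces.
Indices of points are read cyclically.

\begin{thm}\label{jordan}
Let $X$ be a metric space with the Euclidean isoperimetric inequality for
curves. Let $x_1,\dots,x_k$ be distinct points, in cyclic order, on a
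Jordan curve $\Gamma\subset X$ of finite length $L$. For every $\eps>0$
there are a complete, simply connected Riemannian surface $Y$ of
non-positive curvature and points $y_1,\dots,y_k\in Y$ with
\begin{equation}\label{comp}
 d(x_i,x_j)\le d_Y(y_i,y_j)+\eps\ \text{ for all } i,j,
 \qquad \sum_{i=1}^k d_Y(y_i,y_{i+1})\le L+\eps .
\end{equation}
\end{thm}

Theorem \ref{main} follows from the cases $k=3,4$ and the four-point
characterization of $\CAT(0)$ spaces.

The idea behind Theorem \ref{jordan} is that the isoperimetric inequality
for a conformal metric $f|dz|$, written in the form
\begin{equation}\label{convex}
 \sqrt{4\pi}\,\|f\|_{L^2(\Omega)}\le\int_{\partial\Omega}f ,
\end{equation}
is a \emph{convex} condition on $f$. Therefore it survives weak limits,
and no minimal disc has to exist. It also survives averaging over
rotations, which reduces the behaviour at the boundary to a question
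about a function of one variable.

\subsection{Main steps}
First we fill $\Gamma$ by Lipschitz discs $u_n$ which are almost minimal
and almost conformal. The only limit we take in the interior is a weak
$L^2$-limit $f$ of the real-valued functions $|du_n|$. The mollifications
of $f$ satisfy \eqref{convex} on round discs, so they define metrics of
non-positive curvature. These metrics essentially dominate the distances
between the points $x_i$.

It remains to show that circles centred at the origin have $f$-length at
most $L$. This step replaces the second half of \cite{LW}. After
averaging over rotations, it takes two test domains: a rectangle shows
that the lengths of the circles are bounded, and a disc with a small
segment cut off gives the sharp bound.

Several ingredients are borrowed. From \cite{LW} come the plan of
studying a disc of least area, the use of the Blaschke--Santal\'o
inequality against non-Euclidean norms, and the truncated disc as a test
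domain. Mollification and Taylor expansion of \eqref{convex} are due to
\cite{BR} and also appear in \cite{LW}. Starting from a minimizing
sequence, reparametrized by Morrey's lemma in the form of \cite{FW}, is
an idea of \cite{SW}. To our knowledge, the new points are to work with
the weak limit $f$ in place of a limiting map, and the boundary estimate
by averaging.

\subsection{Generalization to non-zero curvature bounds}
Let $M^2_\kappa$ be the model surface of curvature $\kappa$ and let
$R_\kappa$ be twice its diameter. For $l<R_\kappa$, let
$\delta_\kappa(l)$ be the area of a convex round disc of circumference
$l$ in $M_\kappa^2$; this is the Dehn function of $M^2_\kappa$. The Dehn
function $\delta_X(l)$ is the supremum, over closed Lipschitz curves in
$X$ of length at most $l$, of the infimal area of a Lipschitz disc
extending the curve. The same method proves the general form of the
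theorem of \cite{LW}.

\begin{thm}\label{kappa}
Let $X$ be as in Theorem \ref{main} and let $\kappa\in\R$. Then $X^i$ is
$\CAT(\kappa)$ if and only if $\delta_X\le\delta_\kappa$ on
$(0,R_\kappa)$.
\end{thm}

\subsection{Structure of the paper and final comments}
Sections \ref{basics} and \ref{curv} list the classical results we use
and reduce Theorem \ref{main} to Theorem \ref{jordan}. Sections
\ref{discs} and \ref{factor} construct $f$. Section \ref{circles}
contains the boundary estimate and Section \ref{final} concludes. Theorem
\ref{kappa} is proved in the appendix.

\begin{rem}
The papers \cite{SW,IW} also treat Sobolev fillings and contain local and
stable versions of Theorem \ref{kappa}. We do not reprove these.
\end{rem}

\section{Basics on Lipschitz discs}\label{basics}

\subsection{Notation}
We identify $\R^2$ with $\mathbb C$ and write $|E|$ for Lebesgue measure.
The open disc and the circle of radius $r$ around $0$ are $D_r$ and
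$S_r$, and $D=D_1$. A \emph{cell} is a subset of $\bar D$ which is
biLipschitz to $\bar D$. Integrals over curves are taken with respect to
Euclidean arclength.

We fix smooth radial mollifiers
$\eta_\sigma(z)=\sigma^{-2}\eta(z/\sigma)\ge0$ supported in $D_\sigma$
and write $h^\sigma=h*\eta_\sigma$. As $\eta$ is radial, the mean of
$h^\sigma$ over $S_r$ is a weighted average of the means of $h$ over the
circles $S_\rho$ with $|\rho-r|<\sigma$.

\subsection{Seminorms}
For a seminorm $s$ on $\R^2$ with unit ball $B_s$ put
\[
 \|s\|=\max_{|\xi|=1}s(\xi),\qquad J(s)=\frac{\pi}{|B_s|},\qquad
 I(s)=\inf_{T\in SL_2(\R)}\|s\circ T\|^2 .
\]
Then $J(s)\le I(s)\le\|s\|^2$, and $I(s)=0$ if $s$ is degenerate. For a
norm, $\pi/I(s)$ is the largest area of a centred ellipse in $B_s$. We
need two facts from convex geometry, see \cite{Tho}. By John's theorem,
every norm becomes one with $|\cdot|\le s\le\sqrt2\,|\cdot|$ after a
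linear change of variables; in particular $I\le 2J$. By the
Blaschke--Santal\'o inequality \cite[Theorem 2.3.3]{Tho}, the polar body
$B_s^\circ$ satisfies
\[
 p(s):=\pi^{-2}|B_s|\,|B_s^\circ|\le1,
\]
with equality only if $B_s$ is an ellipse.

\subsection{Area and length}
Let $u:\bar D\to X$ be Lipschitz. By Kirchheim's theorem \cite{Kir}, for
almost every $z$ there is a seminorm $\md u_z$ with
$d(u(z+\xi),u(z))=\md u_z(\xi)+o(|\xi|)$, and the parametrized Hausdorff
area is given by
\[
 \Area(u|_E)=\int_E J(\md u_z)\,dz .
\]
It is invariant under biLipschitz reparametrization. If $\alpha$ is a
Lipschitz curve and $\md u$ exists at $\alpha(t)$ for almost all $t$,
then $\ell(u\circ\alpha)=\int\md u_{\alpha(t)}(\alpha'(t))\,dt$. The
bounded Borel function
\[
 |du|(z)=\limsup_{w\to z}\frac{d(u(w),u(z))}{|w-z|}
\]
equals $\|\md u_z\|$ almost everywhere, and
$\ell(u\circ\alpha)\le\int_\alpha|du|$ for \emph{every} Lipschitz curve
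$\alpha$ in $\bar D$.

Lipschitz curves and Lipschitz discs in $X$ are the same as those in
$X^i$. Their lengths agree, and so do their areas, because $\md u$ is
determined almost everywhere by the lengths of images of segments. If $X$
is complete, so is $X^i$. In Theorems \ref{main} and \ref{kappa} we may
thus assume that $X=X^i$ is a complete length space.

\section{Upper curvature bounds}\label{curv}

\subsection{Classical facts}
A complete length space is $\CAT(\kappa)$ if and only if it satisfies the
\emph{four-point condition} \cite[II.1.11]{BH}: for every quadruple
$x_1,\dots,x_4$ of perimeter $\sum d(x_i,x_{i+1})<R_\kappa$ there is a
quadruple in $M^2_\kappa$ with the same four sides and with diagonals at
least as long. Two $\CAT(\kappa)$ spaces glued at a point form a
$\CAT(\kappa)$ space \cite[II.11.1]{BH}. A Riemannian surface of
curvature at most $\kappa$ is locally $\CAT(\kappa)$. It is
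$\CAT(\kappa)$ if, in addition, it is complete and simply connected and
$\kappa\le0$ \cite[II.1A.6, II.4.1]{BH}.

\subsection{The ``only if'' part}\label{onlyif}
Let $\gamma$ be a closed Lipschitz curve of length $l<R_\kappa$ in a
$\CAT(\kappa)$ space $X$. Reshetnyak's majorization theorem \cite{Res68}
provides a compact convex set $C\subset M^2_\kappa$, possibly degenerate,
and a $1$-Lipschitz map $C\to X$ which takes the boundary curve of $C$ to
$\gamma$, preserving arclength. Parametrize $\partial C$ with the same
speed as $\gamma$ and take the geodesic cone from a point of $C$. This is
a Lipschitz disc with the same area as $C$, which is at most
$\delta_\kappa(l)$ by the isoperimetric inequality in $M_\kappa^2$. Its
image in $X$ extends $\gamma$ and has no larger area. Since
$\delta_0(l)=l^2/4\pi$, this proves the ``only if'' parts of both
theorems.

\subsection{Reduction to Theorem \ref{jordan}}
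The passage to Jordan curves is a variant of the trimming used in
\cite{LW,SW}.

\begin{prop}\label{reduction}
Theorem \ref{jordan} implies Theorem \ref{main}.
\end{prop}

\begin{proof}
Let $X$ be a complete length space with the Euclidean isoperimetric
inequality. By a $k$-gon we mean points $x_1,\dots,x_k$ together with
rectifiable curves $\alpha_i$ from $x_i$ to $x_{i+1}$, of total length
$L$. Call it \emph{good} if for every $\eps>0$ there are points $y_i$ in
some $\CAT(0)$ space $Y$ which satisfy \eqref{comp}. Bigons are good,
with $Y$ a segment. Jordan polygons are good by Theorem \ref{jordan}.

A polygon which passes twice through a point $x$ splits into two
polygons, each having $x$ as a vertex. If both are good, then so is the
original one: glue the two comparison spaces at the points corresponding
to $x$ and use the triangle inequality.

We claim that all triangles and quadrilaterals are good. Shortening the
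sides, we may assume that each is injective or constant. Splitting at the
first point of $\alpha_i$ which lies on $\alpha_{i+1}$ removes a bigon.
After doing this for each $i$ in turn, consecutive sides meet only in
their common vertex. A triangle is now a point or a Jordan curve. A
quadrilateral is a Jordan curve unless two opposite sides meet, and then
it splits into two triangles. The claim follows.

Given $x_1,\dots,x_4\in X$, join consecutive points by almost shortest
curves, and apply the four-point condition in $Y$ to the points $y_i$.
Letting the errors tend to zero and passing to a subsequence, we obtain a
quadruple in $\R^2$ whose six distances are at least those of the $x_i$
and whose perimeter is at most that of the $x_i$. So the four sides
agree, and $X$ satisfies the four-point condition.
\end{proof}

\section{Almost minimal discs}\label{discs}

From now until the appendix, $X$ is a metric space with the Euclidean
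isoperimetric inequality for curves.

\subsection{Cutting and pasting}
A Lipschitz disc $u$ is \emph{$\eps$-minimal} if
$\Area(u)\le\Area(v)+\eps$ for all Lipschitz discs $v$ with the same
boundary values. For such $u$ and finitely many disjoint cells
$\Omega_j$, which may touch $S^1$, we have
\begin{equation}\label{cut}
 \sum_j\Area(u|_{\Omega_j})\le
 \eps+\frac1{4\pi}\sum_j\ell(u|_{\partial\Omega_j})^2 .
\end{equation}
Indeed, replace each $u|_{\Omega_j}$ by a filling of
$u|_{\partial\Omega_j}$ given by the isoperimetric inequality. The new
map has the same boundary values, and it is Lipschitz because $\bar D$ is
convex.

\subsection{Almost Euclidean norms}
We first show that almost minimal discs have nearly Euclidean metric
differentials on most of their area.

\begin{lem}\label{euclid}
For every $\tau>0$ there is $\theta\in(0,1)$ such that every
$\eps$-minimal disc $v$ satisfies
\[
 \int_D I(\md v_z)\,dz\le(1+\tau)\Area(v)+\frac{\eps}{1-\theta}.
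\]
\end{lem}

\begin{proof}
The functions $p$ and $I/J$ on the set of norms are continuous and
invariant under linear changes of variables, and $p=1$ forces $I/J=1$. By
John's theorem and compactness, there is $\theta<1$ such that
$I(s)>(1+\tau)J(s)$ implies $p(s)<\theta$. Write $s_z=\md v_z$ and let
$E$ be the set where $I(s_z)>(1+\tau)J(s_z)$. As $I\le2J$, it suffices to
prove $(1-\theta)\Area(v|_E)\le\eps$.

Let $z\in E\cap D$ be a Lebesgue point of $w\mapsto s_w\in C(S^1)$. Then
$s=s_z$ is a norm. Let $K=K_z$ be the body $B_s^\circ$ rotated by a right
angle. The support function of $K$, evaluated at a unit normal of
$\partial K$, is the $s$-norm of the unit tangent. Hence the $s$-length
of $\partial K$ is $\ell_s(\partial K)=2|K|$, and
\[
 \frac{\ell_s(\partial K)^2}{4\pi J(s)|K|}=p(s)<\theta .
\]
The cells $\Omega=z+\rho K$ satisfy
$\Area(v|_\Omega)=(J(s)|K|+o(1))\rho^2$ as $\rho\to0$. For almost every
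$\rho$,
\[
 \ell(v|_{\partial\Omega})\le\rho\,\ell_s(\partial K)
 +\int_{\partial\Omega}\|s_w-s\|_{C(S^1)}\,|dw| .
\]
The integral of the last term over $\rho\in(\rho_0,2\rho_0)$ is
$o(\rho_0^2)$, so this term is $o(\rho)$ along some sequence $\rho\to0$.
Thus there are arbitrarily small $\rho$ with
\begin{equation}\label{gain}
 \frac1{4\pi}\ell(v|_{\partial\Omega})^2<\theta\Area(v|_\Omega).
\end{equation}
By Vitali's covering theorem, which allows the shape $K_z$ to depend on
$z$ \cite[Chapter IV, \S3]{Saks}, countably many disjoint cells
$\Omega_j$ with \eqref{gain} cover almost all of $E$. Applying
\eqref{cut} to finite subfamilies gives
$(1-\theta)\sum_j\Area(v|_{\Omega_j})\le\eps$.
\end{proof}

\subsection{Almost conformal parametrizations}
We use the uniformization theorem in the following form
\cite[Chapter 3]{Jost}: for every smooth Riemannian metric on $\bar D$
there is an orientation preserving conformal diffeomorphism from the
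Euclidean disc $\bar D$ to this metric, smooth up to the boundary. After
composing with a M\"obius map, it fixes the three cube roots of unity.

\begin{prop}\label{good}
Let $\gamma:S^1\to X$ be Lipschitz and let $\eps>0$. There is an
$\eps$-minimal disc $u$ with
\[
 \int_D|du|^2\le\Area(u)+\eps
\]
and $u|_{S^1}=\gamma\circ\varphi$, where $\varphi$ is an orientation
preserving diffeomorphism of $S^1$ fixing the cube roots of unity.
\end{prop}

\begin{proof}
Apply Lemma \ref{euclid} with small $\tau$ to an $\eps'$-minimal
extension $v$ of $\gamma$, where $\eps'\le\eps$ is small in terms of
$\theta$. With $s_z=\md v_z$ we get $\int_DI(s_z)<\Area(v)+\eps$.

The rest is Morrey's argument, cf.\ \cite{FW}. By polar decomposition,
the infimum defining $I$ may be taken over the matrices $e^{H_j}$, where
$(H_j)$ is a dense sequence of traceless symmetric matrices. By dominated
convergence there is a measurable field $H(z)$, taking finitely many of
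these values, such that $T=e^H$ satisfies
\[
 \int_D\|s_z\circ T(z)\|^2\,dz<\Area(v)+\eps .
\]
Extend $H$ by zero and mollify it. By bounded convergence we may then
assume that $T$ is smooth on $\bar D$. Let $\psi$ uniformize the metric
$\xi\mapsto|T(z)^{-1}\xi|$ as above. Then $D\psi(w)$ is the product of
$T(\psi(w))$ with a similarity. So $u=v\circ\psi$ satisfies
$|du|^2(w)=\|s_z\circ T(z)\|^2\det D\psi(w)$ for almost all $w$, where
$z=\psi(w)$. A change of variables finishes the proof, since area and
$\eps$-minimality are invariant under $\psi$.
\end{proof}

\section{The conformal factor}\label{factor}

\subsection{The weak limit}
Let $\Gamma$, $L$ and $x_1,\dots,x_k$ be as in Theorem \ref{jordan}, and
let $\gamma:S^1\to\Gamma$ be a homeomorphism of constant speed. Take
discs $u_n$ from Proposition \ref{good} with $\eps=1/n$ and boundary
values $\gamma\circ\varphi_n$. Put $f_n=|du_n|$. Since
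$f_n^2\ge J(\md u_n)$ almost everywhere, \eqref{cut} gives for every cell
$\Omega$
\[
 \int_\Omega f_n^2\le\Area(u_n|_\Omega)+\frac1n
 \le\frac1{4\pi}\ell(u_n|_{\partial\Omega})^2+\frac2n .
\]
The case $\Omega=\bar D$ shows that $(f_n)$ is bounded in $L^2(D)$.
Passing to a subsequence, let $f_n$ converge weakly to a function
$f\ge0$. Then, for every cell $\Omega$,
\begin{equation}\label{iso}
 \sqrt{4\pi}\,\|f\|_{L^2(\Omega)}\le
 \liminf_{n\to\infty}\ell(u_n|_{\partial\Omega}).
\end{equation}
Note that $f_n^\sigma\to f^\sigma$ pointwise and boundedly on
$D_{1-\sigma}$.

\subsection{Curvature}
For a smooth function $g$ and $B=\bar B(z,\rho)$, the means of $g$ over
$\partial B$ and over $B$ are $g(z)+\frac{\rho^2}4\Delta g(z)$ and
$g(z)+\frac{\rho^2}8\Delta g(z)$, up to $o(\rho^2)$. Applying the second
formula to $g^2$, we find, as in \cite{BR},
\begin{equation}\label{taylor}
 \Big(\int_{\partial B}g\Big)^2-4\pi\int_Bg^2
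 =\pi^2\rho^4\big(g\Delta g-|\nabla g|^2\big)(z)+o(\rho^4).
\end{equation}
Where $g>0$, the metric $g|dz|$ has curvature
$-g^{-4}(g\Delta g-|\nabla g|^2)$.

\begin{lem}\label{interior}
On $D_{1-\sigma}$ we have $\Delta f^\sigma\ge0$ and
$f^\sigma\Delta f^\sigma\ge|\nabla f^\sigma|^2$.
\end{lem}

\begin{proof}
Let $B\subset D_{1-\sigma}$ be a closed round disc. Apply \eqref{iso} to
the translates $B+\zeta$ and integrate against $\eta_\sigma(\zeta)$.
Minkowski's integral inequality and Fatou's lemma give
\[
 \sqrt{4\pi}\,\|f^\sigma\|_{L^2(B)}
 \le\liminf_{n\to\infty}\int_{\partial B}f_n^\sigma
 =\int_{\partial B}f^\sigma .
\]
The second claim now follows from \eqref{taylor}. It implies the first
where $f^\sigma>0$, and the zeros of $f^\sigma$ are minima.
\end{proof}

\subsection{Distances}
Next we show that $f^\sigma$ controls the distances between the $x_i$.

\begin{lem}\label{dist}
Let $\eps>0$. For every $r<1$ close enough to $1$ and every $\sigma<1-r$
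there are points $y_1,\dots,y_k$ in cyclic order on $S_r$ such that
\[
 d(x_i,x_j)\le\int_\alpha f^\sigma+\eps
\]
for all Lipschitz curves $\alpha$ in $D_{1-\sigma}$ from $y_i$ to $y_j$.
\end{lem}

\begin{proof}
The maps $\varphi_n$ are equicontinuous, by the argument of Courant and
Lebesgue. Namely, for $a\in S^1$ and small $\rho$, the Cauchy--Schwarz
inequality yields $t\in(\rho,\sqrt\rho)$ such that the arc
$\bar D\cap\partial B(a,t)$ has $f_n$-length at most $C|\log\rho|^{-1/2}$,
with $C$ independent of $n$ and $a$. As $\gamma^{-1}$ is uniformly
continuous, $\varphi_n$ sends the ends of this arc to nearby points. It
sends $S^1\cap B(a,t)$ to the short arc between them, since the
complement of $S^1\cap B(a,t)$ contains two of the three fixed points.

So, along a subsequence, $u_n|_{S^1}$ converges uniformly to a weakly
monotone parametrization $c$ of $\Gamma$. Choose $a_i\in S^1$ with
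$c(a_i)=x_i$. These points are distinct and in cyclic order.

For $\frac12<|z|<1$ put $\hat z=z/|z|$ and
$F(z)=\int_{|z|}^1f(t\hat z)\,dt$. Define $F_n$ from $f_n$ in the same
way. The operator $f\mapsto F$ is linear and bounded in $L^2$, so
$F_n\to F$ weakly. The mean of $F$ over $S_\rho$ is $O(\sqrt{1-\rho})$.
Hence the mean of $F^\sigma$ over $S_r$ is $O(\sqrt{1-r})$, uniformly in
$\sigma<1-r$. For $r$ close to $1$ we can therefore choose $y_i\in S_r$
with $F^\sigma(y_i)\le\eps/4$, and so close to $a_i$ that the $y_i$ are
in cyclic order and $d(c(\hat z),x_i)\le\eps/4$ for all
$z\in B(y_i,\sigma)$.

Let $|\zeta|<\sigma$, $z=y_i+\zeta$ and $w=y_j+\zeta$. Extending the
curve $\alpha+\zeta$ by two radial segments, we see that
\[
 d(u_n(\hat z),u_n(\hat w))\le F_n(z)+\int_{\alpha+\zeta}f_n+F_n(w).
\]
Integrate against $\eta_\sigma(\zeta)$ and let $n\to\infty$. The result
is
\[
 d(x_i,x_j)-\frac\eps2\le F^\sigma(y_i)+\int_\alpha f^\sigma+F^\sigma(y_j)
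 \le\int_\alpha f^\sigma+\frac\eps2 . \qedhere
\]
\end{proof}

\section{Lengths of circles}\label{circles}

\subsection{Formulation}
The aim of this section is the following boundary estimate.

\begin{prop}\label{boundary}
For almost every $r\in(0,1)$ we have $\int_{S_r}f\le L$.
\end{prop}

We use the conformal coordinate $w\mapsto e^{iw}$ on the upper
half-plane, in which rotations become horizontal translations. Put
\[
 h(w)=f(e^{iw})\,|e^{iw}|,\qquad
 \lambda(y)=\int_0^{2\pi}h(x+iy)\,dx=\int_{S_{e^{-y}}}f ,
\]
and define $h_n,\lambda_n$ from $f_n$ in the same way. Then
$\lambda_n\to\lambda$ weakly in $L^2(0,1)$.

\subsection{Averaging over rotations}
Let $Q$ be a convex body in the closed upper half-plane. Assume that
$\partial Q$ consists of a segment of length $b$ in $\R$ and a piecewise
smooth arc $\beta$ which meets $\R$ transversally at its two ends.

\begin{lem}\label{average}
For almost every sufficiently small $t>0$,
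\begin{equation}\label{onedim}
 \sqrt{\frac{4\pi}{|Q|}}\int_Q\lambda(t\im w)\,dw
 \le\int_\beta\lambda(t\im w)\,|dw|+bL .
\end{equation}
\end{lem}

\begin{proof}
For small $t$ and $x\in[0,2\pi]$, the image $\Omega$ of $x+tQ$ under
$w\mapsto e^{iw}$ is a cell. By the Cauchy--Schwarz inequality,
\[
 \|f\|_{L^2(\Omega)}=\|h\|_{L^2(x+tQ)}
 \ge\frac{t}{\sqrt{|Q|}}\int_Qh(x+tw)\,dw .
\]
On the other hand,
\[
 \ell(u_n|_{\partial\Omega})\le
 t\int_\beta h_n(x+tw)\,|dw|+\ell(u_n|_{\Omega\cap S^1}).
\]
As $x$ runs through $[0,2\pi]$, the arc $\Omega\cap S^1$ of length $tb$
turns once around the circle. So the integral of the last term over $x$
is exactly $tbL$, whatever the parametrization $\varphi_n$.

Insert both estimates into \eqref{iso}, divide by $t$, and integrate over
$x\in[0,2\pi]$ and $t\in[t_1,t_2]$. By Fatou's lemma we obtain the
integral of \eqref{onedim} over $[t_1,t_2]$, except that the term with
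$\beta$ is replaced by
\[
 \liminf_{n\to\infty}\int_\beta\int_{t_1}^{t_2}\lambda_n(t\im w)\,dt\,|dw| .
\]
For $\im w>0$, the inner integral converges to the one with $\lambda$ in
place of $\lambda_n$. By Cauchy--Schwarz it is at most $C(\im w)^{-1/2}$,
which is integrable over $\beta$. So we may replace $\lambda_n$ by
$\lambda$. Since $t_1<t_2$ are arbitrary small numbers, the lemma
follows.
\end{proof}

\subsection{Two test domains}

\begin{proof}[Proof of Proposition \ref{boundary}]
The functions $f^\sigma$ are subharmonic by Lemma \ref{interior}, so
$\int_{S_r}f^\sigma$ is non-decreasing in $r$. Letting $\sigma\to0$, we
see that $\lambda$ is non-increasing after a change on a null set. Such a
change affects \eqref{onedim} only for a null set of $t$. We have to show
that $\Lambda=\lim_{y\to0}\lambda(y)$ is at most $L$.

First let $Q=[0,2]\times[0,1]$. With $m(t)=\frac1t\int_0^t\lambda<\infty$,
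inequality \eqref{onedim} reads
\begin{equation}\label{rect}
 \sqrt{2\pi}\,m(t)\le m(t)+\lambda(t)+L .
\end{equation}
Since $\lambda(t)\le m(t)$ and $\sqrt{2\pi}>2$, the function $m$ is
bounded near $0$. Hence $\Lambda<\infty$.

Now we may let $t\to0$ in \eqref{onedim}, for any $Q$, and get
\begin{equation}\label{limit}
 \big(\sqrt{4\pi|Q|}-\ell(\beta)\big)\Lambda\le bL .
\end{equation}
Let $Q$ be the larger piece of a unit disc cut along a chord which
subtends a small angle $2\vartheta$. Then
\[
 b=2\sin\vartheta,\qquad \ell(\beta)=2\pi-2\vartheta,\qquad
 |Q|=\pi-\vartheta+\sin\vartheta\cos\vartheta=\pi-O(\vartheta^3).
\]
Thus \eqref{limit} gives $(2\vartheta-O(\vartheta^3))\Lambda\le2\vartheta L$,
and $\vartheta\to0$ yields $\Lambda\le L$.
\end{proof}

\section{Final steps}\label{final}

\begin{proof}[Proof of Theorem \ref{jordan}]
Given $\eps>0$, fix $r$ as in Lemma \ref{dist}. By Proposition
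\ref{boundary}, for small $\sigma<1-r$ we have
\[
 \int_{S_r}f^\sigma\le\frac{r}{r-\sigma}\,L<L+\eps .
\]
Put $R=1-\sigma$ and $g=f^\sigma+\tau g_0$ on $D_R$, where
$g_0=(R^2-|z|^2)^{-1}$ and $\tau>0$ is so small that
$\int_{S_r}g<L+\eps$.

Both $f^\sigma$ and the hyperbolic factor $g_0$ satisfy the two
inequalities of Lemma \ref{interior}. By Cauchy--Schwarz,
\[
 |\nabla g|\le\sqrt{f^\sigma\Delta f^\sigma}+\tau\sqrt{g_0\Delta g_0}
 \le\sqrt{g\Delta g}.
\]
So $Y=(D_R,g|dz|)$ has non-positive curvature. It is complete because
$g\ge\tau g_0$. Take the points $y_i\in S_r$ from Lemma \ref{dist}. The
first inequality in \eqref{comp} holds since $g\ge f^\sigma$. The second
holds since the $y_i$ lie in cyclic order on a curve of length less than
$L+\eps$.
\end{proof}

By Subsection \ref{onlyif} and Proposition \ref{reduction}, this
completes the proof of Theorem \ref{main}.

\appendix
\section{Non-zero curvature bounds}

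We prove the ``if'' part of Theorem \ref{kappa}. For $\kappa=0$ the proof
above applies, since \eqref{cut} only needs the infimum of the areas of
fillings. Let $\kappa\ne0$. The proof of Proposition \ref{reduction}
works verbatim for polygons of length less than $R_\kappa$, with
$\CAT(\kappa)$ and $M^2_\kappa$ in place of $\CAT(0)$ and $\R^2$. So it
suffices to find, for a Jordan curve of length $L<R_\kappa$, a
$\CAT(\kappa)$ space $Y$ with points satisfying \eqref{comp}.

\subsection{The weak limit}
The function $\delta_\kappa$ is the inverse of
$\Phi(A)=\sqrt{4\pi A-\kappa A^2}$, where $A<2\pi/\kappa$ if $\kappa>0$.
Inequality \eqref{cut} holds with $\delta_\kappa(\ell)$ in place of
$\ell^2/4\pi$, for cells whose boundary has image of length
$\ell<R_\kappa$. The ratio of these two functions tends to $1$ as
$\ell\to0$, so Lemma \ref{euclid} and Proposition \ref{good} remain valid
for curves shorter than $R_\kappa$. As before we obtain $u_n$ and $f$,
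now with $\int_Df^2\le\delta_\kappa(L)$, and \eqref{iso} becomes
\begin{equation}\label{isok}
 \Phi\Big(\int_\Omega f^2\Big)\le
 \liminf_{n\to\infty}\ell(u_n|_{\partial\Omega}).
\end{equation}
(This is trivial if the right side is at least $R_\kappa$.) Lemma
\ref{dist} is unchanged. For closed round discs $B\subset D_{1-\sigma}$,
Fatou's lemma gives
\begin{equation}\label{avk}
 \int\Phi\Big(\int_{B+\zeta}f^2\Big)\eta_\sigma(\zeta)\,d\zeta
 \le\int_{\partial B}f^\sigma .
\end{equation}

\subsection{Negative bounds}
Let $\kappa<0$. Then \eqref{isok} implies \eqref{iso}, so Lemma
\ref{interior} and Proposition \ref{boundary} hold. The function
$a\mapsto\Phi(a^2)$ is convex and increasing. By the inequalities of
Jensen and Minkowski, \eqref{avk} gives
$\Phi(\int_B(f^\sigma)^2)\le\int_{\partial B}f^\sigma$. By
\eqref{taylor}, the function $g=f^\sigma$ then satisfies
\begin{equation}\label{neg}
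 \Delta g\ge|\nabla g|^2/g+|\kappa|\,g^3 ,
\end{equation}
where the quotient is read as $0$ at zeros of $g$. This condition is
convex in $g$, and for $g>0$ it says that $g|dz|$ has curvature at most
$\kappa$. Argue as in Section \ref{final} with
$g=(1-\tau)f^\sigma+\tau g_0$, where $g_0|dz|$ is now the complete
conformal metric of curvature $\kappa$ on $D_R$. The resulting surface is
$\CAT(\kappa)$. The factor $1-\tau$ adds an error $O(\tau)$ to
\eqref{comp}, which is harmless.

\subsection{Positive bounds: lengths of circles}
Let $\kappa>0$. Now $\lambda$ need not be monotone, and we use one more
average instead. Fix $q<1$ close to $1$. For small $A$ we have
$\Phi(A)\ge q\sqrt{4\pi A}$, and the cells in Lemma \ref{average} have
uniformly small measure when $t$ is small. So \eqref{onedim} holds with
an additional factor $q$ on the left.

Since $\sqrt{2\pi}>\frac52$ and $\lambda=m+tm'$, the rectangle gives
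$\frac32m\le m+tm'+L$ for almost all small $t$, as in \eqref{rect}. Hence
$(m-2L)/\sqrt t$ is non-decreasing near $0$, and $m$ is bounded on
$(0,1]$. Choose $t_j\to0$ such that the limit
\[
 \Lambda=\lim_{j\to\infty}\frac1{|\log t_j|}\int_{t_j}^{t_0}m(ty)\,\frac{dt}t
\]
exists for $y=t_0=1$. As $m$ is bounded, the limit exists and has the
same value for all $y,t_0>0$ with $yt_0\le1$.

Averaging \eqref{onedim} over $(0,t)$ replaces $\lambda$ by $m$. Average
once more over $(t_j,t_0)$ with respect to $dt/t$. Dominated convergence
gives $(q\sqrt{4\pi|Q|}-\ell(\beta))\Lambda\le bL$. Letting $q\to1$ we
recover \eqref{limit}, and so $\Lambda\le L$. Consequently, the essential
lower limit of $\lambda$ at $0$ is at most $L$. Given $\eps>0$, we can
thus choose a Lebesgue point $r$ of $\rho\mapsto\int_{S_\rho}f$, as close
to $1$ as Lemma \ref{dist} requires, such that
\begin{equation}\label{short}
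 \lim_{\sigma\to0}\int_{S_r}f^\sigma=\int_{S_r}f<L+\eps .
\end{equation}

\subsection{Positive bounds: curvature}
Fix $z\in D$ and put $A(\rho)=\int_{B(z,\rho)}f^2<2\pi/\kappa$. Letting
$\sigma\to0$ in \eqref{avk} and using Cauchy--Schwarz, we get
$4\pi A-\kappa A^2\le2\pi\rho A'$ for almost all $\rho<1-|z|$. So
$\rho^{-2}A/(4\pi-\kappa A)$ is non-decreasing. At Lebesgue points this
yields $\kappa f(z)^2\le4(1-|z|)^{-2}$. Thus $f$ is locally bounded.

Let $B=\bar B(z,\rho)$ with $\rho\to0$. Then
$a=\|f\|_{L^2(B+\zeta)}=O(\rho)$ uniformly in $\zeta$, and
\[
 \Phi(a^2)=\sqrt{4\pi}\Big(a-\frac{\kappa a^3}{8\pi}\Big)+O(\rho^5),
 \qquad a^3\le\sqrt\pi\,\rho\int_{B+\zeta}f^3 .
\]
By \eqref{avk} and Minkowski's inequality, $g=f^\sigma+\tau$ satisfies,
for every constant $\tau>0$,
\[
 \sqrt{4\pi}\,\|g\|_{L^2(B)}\le\int_{\partial B}g
 +\frac{\kappa\pi}4\rho^3(f^3)^\sigma(z)+o(\rho^3).
\]
By \eqref{taylor}, $\int_{\partial B}g-\sqrt{4\pi}\|g\|_{L^2(B)}$ equals
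$\frac\pi4\rho^3(g\Delta\log g)(z)+o(\rho^3)$. Therefore
\[
 \Delta\log g\ge-\kappa\,\frac{(f^3)^\sigma}{g}\ge-\kappa g^2-\chi,
 \qquad \chi=\kappa\,\frac{(f^3)^\sigma-(f^\sigma)^3}{g}\ge0 .
\]
Fix $r'\in(r,1)$. For fixed $\tau$, bounded convergence shows that
$\chi\to0$ in $L^2(D_{r'})$ as $\sigma\to0$. Let $V$ solve
$\Delta V=\chi$ on $D_{r'}$ with constant boundary values and $\min V=0$.
It is smooth, and $\max V\to0$ because the Green function is uniformly
square integrable. Put
\[
 \tilde g=g\,e^{V+W},\qquad W=N^{-1/2}|z/r|^{2N},\qquad
 Y=(\bar D_r,\tilde g\,|dz|).
\]
Since $V,W\ge0$ and $\Delta W\ge0$, we have $\tilde g\ge f^\sigma$ and
$\Delta\log\tilde g\ge-\kappa\tilde g^2$ on $D_{r'}$. So the curvature is
at most $\kappa$.

Choose $\tau$ small, then $\sigma$ small, then $N$ large. Then $Y$ has
area less than $2\pi/\kappa$, and $\partial Y$ has length less than
$L+\eps$ by \eqref{short}. Moreover, $\partial Y$ is strictly convex,
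because the normal derivative $2\sqrt N/r$ of $W$ is large. In
particular, $Y$ is locally $\CAT(\kappa)$. A compact, locally
$\CAT(\kappa)$ geodesic space which is not $\CAT(\kappa)$ contains an
isometrically embedded circle \cite[II.4.16]{BH}. In $Y$ such a circle
would be a smooth simple closed geodesic, and the Gauss--Bonnet formula
would give $2\pi\le\kappa\Area(Y)$, which is false. Hence $Y$ is
$\CAT(\kappa)$. The points from Lemma \ref{dist} satisfy \eqref{comp},
and Theorem \ref{kappa} is proved.

\end{document}
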